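# Microlocal study of Gevrey solutions on the subanalytic site

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X$ be a complex manifold and let $\mathscr M$ be a coherent $\mathscr D_X$-module with characteristic variety $V$. The complex $\mathrm{Sol}(\mathscr M)$ of its holomorphic solutions has microsupport $V$. Kashiwara and Schapira deduced from this fact bounds for the microsupports of $R\mathscr Hom(F,\mathrm{Sol}\,\mathscr M)$ and $\mu hom(F,\mathrm{Sol}\,\mathscr M)$, which underlie their theory of hyperbolic and micro-hyperbolic systems [KS79, KS90]. These bounds concern functions without growth conditions. With temperate growth they are false in general, because lower order terms then matter.

Using the linear subanalytic topology, Guillermou and Schapira [GS16] constructed the sheaf $\mathscr O^{\mathrm{gev}\{s\}}_{X_{\rm sa}}$ of holomorphic functions with growth $\exp(Cd^{1-s})$, where $d$ is the distance to the boundary. Denote by $\mathrm{Sol}^s(\mathscr M)$ the solution complex of $\mathscr M$ in this sheaf. We show here that the classical bounds hold for $\mathrm{Sol}^s(\mathscr M)$, for every coherent module and every $\mathbb R$-constructible sheaf, as soon as $s$ exceeds the multiplicity of $\mathscr M$.

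More precisely, assume that $\mathscr M$ has multiplicity at most $m\ge2$ (Definition 1.2.1). Such an $m$ always exists locally. We prove the three results below (Theorems 4.1.1, 4.2.1 and 4.2.2).

1. If $F$ is the limit of a deformation whose microsupport at time $u$ stays at distance $\ge cu^a$ from $V$, and $s>am$, then
$$\mathrm{RHom}(F,\mathrm{Sol}^s\mathscr M)\xrightarrow{\sim}\mathrm{RHom}(F,\mathrm{Sol}\,\mathscr M).$$
Here $X$ is open in $\mathbb C^n$ and $\mathscr M$ has a finite free resolution.

2. For $s>m$ and any $\mathbb R$-constructible $F$,
$$\mathrm{SS}\bigl(\rho_{\rm sa}^{-1}R\mathscr Hom(F,\mathrm{Sol}^s\mathscr M)\bigr)\subset V\mathbin{\widehat+}\mathrm{SS}(F)^a.$$

3. Under the same hypotheses, over the complement of the zero section,
$$\mathrm{SS}\bigl(\mu hom(F,\mathrm{Sol}^s\mathscr M)\bigr)\subset C(V,\mathrm{SS}(F)).$$

The threshold $m$ in (2) cannot be lowered. When $\mathscr M$ is holonomic, the hypothesis of (1) holds for every $F$ with $a=1$. This gives the comparison isomorphism conjectured in [GS16, §4.5], with an explicit index and without formal normal forms.

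Bounds of the type (2) and (3) with growth conditions were obtained for modules which are regular along a smooth involutive manifold [DT98, KMS01, Sa26]. Yamazaki [Ya13] gave Gevrey bounds under an irregularity condition along such a manifold. Our $V$ and $F$ are arbitrarily singular, and no condition is put on lower order terms. For determined equations on a real manifold, the models are the theorems of Bronshtein [Br80] and Kajitani–Wakabayashi [KW89]. Indeed, the growth $\exp(Cd^{1-s})$ corresponds to ultradistributions of order $s/(s-1)$ [Ko73], so that $s>m$ is Bronshtein's range. For holonomic modules, see [Ra78, Ho91].

The paper is organized as follows.

In **Chapter 1** we define multiplicities and deformations.

In **Chapter 2** we compute the functor $\rho^!_{\rm sal}$ of [GS16] on Gevrey sheaves. We show that $\mathrm{RHom}(F,\mathrm{Sol}^s\mathscr M)$ is given by a finite complex of function spaces, which can be read off any deformation of $F$.

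**Chapter 3** contains the analysis. Following the idea of Tamarkin [Ta08] and D'Agnolo–Kashiwara [DK16], we regard a complex of exponential weights as a sheaf on $X\times\mathbb R$. If its microsupport is far enough from $V$, the weighted solution complex is exact with polynomial bounds. The proof adds a frequency variable, in the manner of Taylor's functional calculus [Ty70].

In **Chapter 4** we prove the three theorems.

# 1. Multiplicities and deformations

## 1.1 Notations and conventions

We follow [KS90, KS01, GS16]. Sheaves are sheaves of $\mathbb C$-vector spaces, and "constructible" means $\mathbb R$-constructible. "Definable" refers to the structure generated by the globally subanalytic sets and the real power functions. It is o-minimal and polynomially bounded [Mi94]. We write $\langle x\rangle=(1+|x|^2)^{1/2}$, and brackets of operators are graded commutators.

For $U$ open, $d_U$ is the distance to the complement of $U$. We use two results on subanalytic sets.

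**(P)** [Pa16] A bounded subanalytic open set $W\subset\mathbb R^d$ is a finite union of subanalytic open sets $W_j$, homeomorphic to balls, with $d_W\le C\max_jd_{W_j}$.

**(K)** [Ku92, Pa94] A bounded subanalytic set is a finite disjoint union of L-regular cells. In suitable linear coordinates, such a cell is defined inductively by conditions $x_k=f_k$ or $f_k<x_k<f'_k$, where $f_k<f'_k$ are Lipschitz subanalytic functions on the preceding cell. Its inner and Euclidean distances are equivalent.

Let $s>1$ and $\sigma=s-1$. We write $\mathscr G$ for the sheaf $\mathscr C^{\infty,\mathrm{gev}\{s\}}_{X_{\rm sal}}$. Its sections on $U$ are the smooth functions each derivative of which is bounded by $C\exp(Cd_U^{-\sigma})$ for some $C$. We set
$$\mathrm{Sol}^s(\mathscr M)=R\mathscr Hom_{\mathscr D_{X_{\rm sa}}}(\rho_{{\rm sa}!}\mathscr M,\mathscr O^{\mathrm{gev}\{s\}}_{X_{\rm sa}}).$$

Until the end of §4.1 we make the following hypothesis, which always holds locally.

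**(H)** $X$ is open in $\mathbb C^n$ and $\mathscr M$ has a finite free resolution $\mathscr L_\bullet$, of length $\nu$.

For a space or a sheaf $\mathscr A$ of smooth functions, $\mathscr A^\bullet$ denotes the total complex $\mathrm{Hom}_{\mathscr D}(\mathscr L_\bullet,\mathscr A^{(0,\bullet)})$, with differential $\bar\partial+d_{\mathscr M}$. As in [GS16, §4.5], we have $\mathrm{Sol}^s(\mathscr M)\simeq\rho^!_{\rm sal}\mathscr G^\bullet$. Replacing $\mathscr G$ by $\mathscr C^\infty$ gives $R\rho_{{\rm sa}*}\mathrm{Sol}(\mathscr M)$.

We identify $\zeta\in\mathbb C^n$ with the real covector $\mathrm{Re}\sum\zeta_jdz_j$. For $\zeta\ne0$, let $\delta(x,\zeta)$ be the distance from $(x,\zeta/|\zeta|)$ to $V\cap\{|\zeta|=1\}$, truncated at $1$. Set $e(x,\zeta)=|\zeta|\,\delta(x,\zeta)$ and $e(x,0)=0$. Then
$$|e(x,\zeta)-e(x',\zeta')|\le3|\zeta-\zeta'|+|\zeta||x-x'|.\tag{1.1.1}$$
All our supports are compact. After shrinking $X$, we may therefore assume that $V$ and $e$ are definable.

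## 1.2 Multiplicities

We also denote by $V$ its image in the projective cotangent bundle $P^*X$.

**Definition 1.2.1.** Let $m\ge2$. We say that $\mathscr M$ has *multiplicity at most $m$* if the following holds at each $p\in P^*X$ which is not interior to $V$. There are a local good filtration of $\mathscr M$ and finitely many germs $f_j\in\mathscr O_{P^*X,p}$ such that

(a) each $f_j$ annihilates the sheaf on $P^*X$ associated with $\mathrm{gr}\,\mathscr M$,

(b) each $f_j$ vanishes to order at most $m$ at $p$,

(c) $d(w,V)\le C\max_jd(w,f_j^{-1}(0))$ for $w$ near $p$.

For a square system $P$ with $\det\sigma(P)\not\equiv0$, one can take for $m$ any bound $\ge2$ on the order of vanishing of $\det\sigma(P)$.

**Lemma 1.2.2.** Let $W_i\subset V$ be irreducible germs at $p$, with ideals $I_i$, such that $\prod I_i^{n_i}$ annihilates the sheaf associated with $\mathrm{gr}\,\mathscr M$. Then (a)–(c) can be satisfied at $p$ for any $m\ge\sum n_i\,\mathrm{mult}_pW_i$.

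*Proof.* By taking products, it suffices to treat one irreducible germ $W\subset(\mathbb C^N,0)$, of dimension $d<N$. We use regular projections, as in [Mo85].

Let $\Pi$ be a small cube of linear maps $\pi\colon\mathbb C^N\to\mathbb C^{d+1}$ whose kernels meet the tangent cone of $W$ only at $0$. Each $\pi(W)$ is a hypersurface germ of multiplicity at most $\mathrm{mult}\,W$. For $w\notin W$, the set $\Pi_w=\{\pi;\ \pi(w)\in\pi(W)\}$ has positive codimension. These sets form a subanalytic family, so the volume of their $c$-neighborhoods is $O(c)$, uniformly in $w$ [YC04, Ch. 5]. Hence there are $c>0$ and finitely many $\pi_j$ interior to $\Pi$ such that, for each $w$, some $\pi_j$ is at distance $\ge c$ from $\Pi_w$.

If $v\in W$ and $|\pi_j(w-v)|\le\varepsilon|w-v|$, a rank one correction of norm $\le\varepsilon$ brings $\pi_j$ into $\Pi_w$. Therefore $d(w,\pi_j^{-1}\pi_jW)\ge c'd(w,W)$. Take for $f_j$ a reduced equation of $\pi_j^{-1}\pi_jW$. ∎

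Conditions (a)–(c) are open in $p$ and the fibers of $P^*X$ are compact. So every coherent module has finite multiplicity locally on $X$. If $\mathrm{gr}\,\mathscr M$ has no embedded component, the lemma gives the multiplicity of the characteristic cycle.

**Lemma 1.2.3.** Let $f$ vanish to order at most $m$ at $p$. If $w$ is near $p$ and $f$ has no zero within distance $\varrho\le1$ of $w$, then
$$|f(w)|\ge c\varrho^m,\qquad|\partial^\alpha f(w)|\le C_\alpha\varrho^{-|\alpha|}|f(w)|.$$

*Proof.* In generic coordinates, apply Weierstrass preparation to each variable in turn. This gives the first inequality and $|df|\le C|f|/\varrho$. So $|f|$ varies by a bounded factor on a ball of radius $c\varrho$, and Cauchy's inequalities apply. ∎

## 1.3 Deformations

Set $Y=X\times[0,\infty[$ and denote by $(x,u;\xi,\tau)$ the coordinates on $T^*(X\times\mathbb R)$.

**Definition 1.3.1.** A *deformation* of $F$ is an object $\mathbb F\in\mathrm D^{\rm b}_{\mathbb R\text{-c}}(\mathbb C_{X\times\mathbb R})$, with compact support in $Y$, such that $\mathbb F|_{u=0}\simeq F$ and, for some $L\ge1$ and $u_0>0$,

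(a) $|\xi|\le L\tau$ on $\mathrm{SS}(\mathbb F)$,

(b) $\tau\le L|\xi|$ on $\mathrm{SS}(\mathbb F)\cap\{0<u<u_0\}$.

It is *non-characteristic of order* $a\ge1$ if $\delta(x,\xi)\ge cu^a$, for some $c>0$, at all nonzero covectors of $\mathrm{SS}(\mathbb F)$ over $0<u<u_0$.

By the Łojasiewicz inequality, if $(x,\xi)\notin V$ at all these covectors, then $\mathbb F$ is non-characteristic of some order, after decreasing $u_0$.

**Example 1.3.2.** Let $F$ be constructible with compact support. Let $p$ and $q$ be the projections of $\{(x,u,y);\ |x-y|\le cu\}$ to $(x,u)$ and to $y$. For small $u_1>0$, the *thickening* of $F$ (see [GKS12, PS23]) is
$$\Theta_cF=(Rp_*q^{-1}F)_{\{u<u_1\}}.$$
By the cut-off lemma [KS90, Prop. 5.2.3], $c|\xi|\le\tau$ on its microsupport. By the estimates of [KS90, §5.4], its nonzero covectors over $0<u<u_1$ satisfy
$$\tau=c|\xi|,\qquad(x+cu\,\xi/|\xi|,\ \xi)\in\mathrm{SS}(F).\tag{1.3.1}$$
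Thus $\Theta_cF$ is a deformation of $F$.

# 2. Sheaves on the site of Lipschitz functions

## 2.1 Finite complexes

Let $\mathcal L$ be the lattice of compactly supported subanalytic Lipschitz functions $g\colon X\to[0,\infty[$. We make it a site by declaring that a finite family $\{g_j\}$ covers $\max g_j$. The open sets $\Omega_g=\{0\le u<g(x)\}$ define a morphism of sites $\varpi\colon Y\to\mathcal L$. Let $\mathbb C_g$ be the sheaf on $\mathcal L$ attached to $g$, so that $\varpi^{-1}\mathbb C_g=\mathbb C_{\Omega_g}$.

A *finite complex* $G=(g_i)$ is a finite graded sum $\bigoplus\mathbb C_{g_i}$ whose differential is a scalar matrix, the entry from $i$ to $j$ being zero unless $g_i\le g_j$. For a presheaf $\mathscr A$, let $\mathscr A[G]$ be the complex $\bigoplus\mathscr A(g_i)$ with the transposed matrix. Let $\mathcal T\subset\mathrm D^{\rm b}(\mathbb C_Y)$ be the triangulated category generated by the $\mathbb C_{\Omega_g}$.

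**Lemma 2.1.1.** We have $\mathbb C_g\simeq R\varpi_*\mathbb C_{\Omega_g}$. For $H\in\mathcal T$, the object $R\varpi_*H$ is represented by a finite complex $G$, and $\varpi^{-1}G\simeq H$.

*Proof.* (i) The complex $R\Gamma(\Omega_h;\mathbb C_{\Omega_g})$ is the cohomology of the pair $(\{h>0\},\{h>g\})$. Apply (P) to $W=\{h>g\}$ and set $h_j=\min(h,g+Cd_{W_j})$. For large $C$ the $h_j$ cover $h$, and $\{h_j>g\}=W_j$. Hence, at a point of the site, the presheaf $h\mapsto H^*(\{h>g\})$ has stalk $0$ if the point belongs to $g$, and stalk $\mathbb C$ in degree $0$ otherwise. Applying this to $0$ and to $g$ gives the first assertion.

(ii) It follows that $R\varpi_*$ and $\varpi^{-1}$ are inverse equivalences between $\mathcal T$ and the triangulated category generated by the $\mathbb C_g$. The groups $H^j(h;\mathbb C_g)$ are the inductive limits of the same groups for the finite sublattices of $\mathcal L$ [SGA4, VI.8.7]. So each object of this category comes from a finite sublattice. Sheaves on such a lattice are representations of the finite poset of its join-irreducible elements. They have finite projective resolutions, and these are finite complexes. ∎

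**Lemma 2.1.2.** A constructible $H$ with compact support in $Y$ which satisfies condition (a) of Definition 1.3.1 belongs to $\mathcal T$.

*Proof.* (i) Let $Z$ be the compact subanalytic set where $H$ is not locally constant. Near a generic point of $Z$, the nonzero part of $\mathrm{SS}(H)$ is a union of components of the punctured conormal bundle of $Z$, by involutivity. It contains no pair of opposite covectors. So $Z$ is there a hypersurface, with slope at most $L$.

By (K) and McShane's extension formula, $Z$ lies in finitely many graphs of subanalytic Lipschitz functions. After truncating and sorting them, we may assume that they are $0=g_0\le\dots\le g_k$, with $g_i\in\mathcal L$.

(ii) The restriction of $H$ to a vertical line has microsupport in $\{\tau\ge0\}$. So it is constant on each $[g_i(x),g_{i+1}(x)[$ and zero for $u\ge g_k(x)$. Hence the restriction of $H$ to $\Omega_{g_{i+1}}\setminus\Omega_{g_i}$ is the inverse image of a complex with locally constant cohomology on $W=\{g_i<g_{i+1}\}$.

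Apply (P) to $W$ and set $h_j=\min(g_{i+1},g_i+Cd_{W_j})$. The sets $\Omega_{h_j}\setminus\Omega_{g_i}$ cover the band, and the cohomology sheaves are constant on them. Their Čech resolutions belong to $\mathcal T$. ∎

## 2.2 Computation of Gevrey solutions

For $g\in\mathcal L$, let $\mathscr C^\infty(g)$ be the space of smooth functions on $\{g>0\}$. Let $\mathscr G(g)$ consist of those each derivative of which is bounded by some $C\exp(Cg^{-\sigma})$. In this section $\mathscr A$ is either of these two presheaves. Note that $\mathscr A(cg)=\mathscr A(g)$ for $c>0$, and $\mathscr A(d_U)=\mathscr A(U)$.

**Lemma 2.2.1.** The presheaf $\mathscr A$ is a $\Gamma$-acyclic sheaf on $\mathcal L$.

*Proof.* As in [GS16, §§2.1–2.2], it suffices to show that the sequence
$$0\to\mathscr A(\max(g,h))\to\mathscr A(g)\oplus\mathscr A(h)\to\mathscr A(\min(g,h))\to0$$
is exact. Only surjectivity needs a proof. By [Hö83, §1.4], there is a smooth function $\chi$ on $\{\max(g,h)>0\}$, equal to $0$ where $g\ge2h$ and to $1$ where $h\ge2g$, with $|\partial^\alpha\chi|\le C_\alpha\max(g,h)^{-|\alpha|}$. For $f\in\mathscr A(\min(g,h))$, the functions $\chi f$ and $(1-\chi)f$ extend by zero to elements of $\mathscr A(g)$ and $\mathscr A(h)$. ∎

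For $H\in\mathcal T$ set $\Psi(H)=\mathrm{RHom}(R\varpi_*H,\mathscr A^\bullet)$. If $G$ represents $H$, then $\Psi(H)\simeq\mathscr A^\bullet[G]$.

We have $H_{(x,u)}\simeq R\Gamma(\{x\}\times[0,u];H)$, whence maps $H_{(x,Cu)}\to H_{(x,u)}$ for $C>1$. We call $H$ *evanescent* if, for some $C$ and some $u_1>0$, these maps vanish on cohomology whenever $0\le u<u_1$.

**Lemma 2.2.2.** If $H$ is evanescent, then $\Psi(H)\simeq0$.

*Proof.* For large $C$ the maps vanish for all $u$. They are induced by the morphism $G/C\to G$, where $G/C=(g_i/C)$. A long enough composition of morphisms which vanish on cohomology sheaves, between complexes of fixed amplitude, is zero. So, by Lemma 2.1.1, some $G/C^k\to G$ is zero in the derived category. But it induces the identity of $\mathscr A^\bullet[G]$. ∎

A *box* is a relatively compact open subset of $X$ defined, in some real linear coordinates, by conditions $a_k(x_1,\dots,x_{k-1})<x_k<b_k(x_1,\dots,x_{k-1})$. Here $a_k,b_k$ are bounded subanalytic Lipschitz functions and $\inf(b_k-a_k)>0$. A box is the image of a cube by a subanalytic homeomorphism which is bi-Lipschitz near its closure. In particular it is Lipschitz in the sense of [GS16].

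**Lemma 2.2.3.** A constructible sheaf with compact support is an iterated extension of objects $\mathbb C_U[j]$, with $U$ a box and $|j|\le2n$.

*Proof.* By (K), it suffices to treat the constant sheaf on an L-regular cell of diameter less than a small $R$. Extend $f_k,f'_k$ to Lipschitz functions with values in a common interval of length $R$.

Over the preceding cell, the interval $]f_k,f'_k[$ is the intersection of $]f_k,f_k+R[$ and $]f'_k-R,f'_k[$, whose union is $]f'_k-R,f_k+R[$. The point $f_k$ is the complement in $]f_k-R,f_k+R[$ of two open intervals of length $R$. Apply the corresponding exact sequences for $k=2n,\dots,1$. ∎

**Proposition 2.2.4.** Let $\mathbb F$ be a deformation of $F$, represented by a finite complex $G$. There are isomorphisms
$$H^j\mathscr G^\bullet[G]\simeq\mathrm{Ext}^j(F,\mathrm{Sol}^s\mathscr M),\qquad H^j\mathscr C^{\infty,\bullet}[G]\simeq\mathrm{Ext}^j(F,\mathrm{Sol}\,\mathscr M),$$
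compatible with the inclusion $\mathscr G\subset\mathscr C^\infty$.

*Proof.* (i) We first reduce to $\mathbb F=\Theta_cF$, with $c=1/L$. By Lemma 2.2.2 we may truncate $\mathbb F$ to $\{u<u_1\}$. By the cut-off lemma, $\mathbb F$ is isomorphic to its convolution with the cone $\{|x|\le cu\}$. Restriction to $u=0$ thus gives a morphism $\mathbb F\to\Theta_cF$. Its cone $H$ is a deformation of $0$, with the same constant $L$.

Let us show that $H$ is evanescent. Fix $x$ and consider the compact subsets of $Y$
$$N_u=\{(y,u');\ |y-x|\le(u-u')/L\},\qquad W_u=\{(y,u');\ |y-x|\le2L(u-u')\}.$$
We have $R\Gamma(N_u;H)\simeq H_{(x,u)}$ and $N_u\subset W_u\subset N_{2L^2u}$. For small $u$, consider the direct image of $H_{W_u}$ on the $u'$-axis. Its stalk at $0$ vanishes. By condition (b), its microsupport over $u'>0$ lies in $\{\tau\le0\}$. Hence $R\Gamma(W_u;H)\simeq0$, and $H$ is evanescent.

(ii) For a sheaf $\mathscr B$ on $\mathcal L$, set $(\pi_*\mathscr B)(U)=\varinjlim_{\varepsilon\to0}\mathscr B(\varepsilon d_U)$. By the definition of linear coverings, this is a sheaf on $X_{\rm sal}$. By Lemma 2.2.1, $R\pi_*\mathscr A\simeq\mathscr A$.

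In the notation of Example 1.3.2, $p^{-1}\Omega_{\varepsilon d_U}\subset q^{-1}U$ for small $\varepsilon$. Pulling back sections gives a morphism $R\rho_{{\rm sal}*}F\to R\pi_*R\varpi_*\Theta_cF$. We obtain a morphism of cohomological functors of $F$,
$$H^j\Psi(\Theta_cF)\to\mathrm{Ext}^j(R\rho_{{\rm sal}*}F,\mathscr A^\bullet)=\mathrm{Ext}^j(F,\rho^!_{\rm sal}\mathscr A^\bullet).\tag{2.2.1}$$

(iii) By Lemma 2.2.3, it suffices to show that (2.2.1) is bijective for $F=\mathbb C_U$, with $U$ a box. Then $R\rho_{{\rm sal}*}\mathbb C_U\simeq\mathbb C_U$ by [GS16, §2.4], so the target is $H^j\mathscr A^\bullet(U)$. The map (2.2.1) is evaluation on the section $1$. In other words, it is induced by the morphism $\mathbb C_{\Omega_g}\to\Theta_c\mathbb C_U$, where $g=\min(d_U/c,u_1)$.

The cone of this morphism has stalk $0$ at $(x,u)$ if $\bar B(x,cu)\subset U$. Otherwise its stalk is, up to a shift, the reduced cohomology of $\bar B(x,cu)\setminus U$. Now the complement of an open cube in a small closed parallel cube is empty or contractible. So, for some $C$ and all small $u$, the inclusion of $\bar B(x,cu)\setminus U$ in $\bar B(x,Ccu)\setminus U$ factors through a contractible set. The cone is evanescent, and Lemma 2.2.2 applies. ∎

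# 3. Complexes of weights

A *complex of weights* $\varphi$ is a finite graded family of continuous real functions $\varphi_i$, together with a scalar matrix $\mathbf c$ of degree $1$ and square $0$. The entry of $\mathbf c$ from $i$ to $j$ must vanish unless $\varphi_i\le\varphi_j$. We associate with $\varphi$ the complex of sheaves
$$|\varphi|=\bigoplus_i\mathbb C_{\{(x,t);\ t<\varphi_i(x)\}}.$$
In families of complexes of weights, the matrix is fixed. A cochain is a family $f=(f_i)$ of smooth forms, and $\mathbf c$ is always part of the total differential $D$. We say that $f$ is supported in $\{\varphi\ge t\}$ if each $f_i$ is supported in $\{\varphi_i\ge t\}$.

## 3.1 A de Rham lemma with bounds

Let $Q$ be a closed cube and $P$ a closed definable subset of a Euclidean space. Let $\psi_p$ ($p\in P$) be complexes of weights on $Q$, definable and continuous on $Q\times P$, with Lipschitz constants bounded by a power of $\langle p\rangle$. In this section $D=d+\mathbf c$ and $|f|=\sup_{i,x}e^{-\psi_i}|f_i|$.

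**Proposition 3.1.1.** Assume that $R\Gamma(Q\times\{t\};|\psi_p|)\simeq0$ for all $p$ and $t$. Then there are constants $C,N$ and linear operators $H_p$ with
$$[D,H_p]=1,\qquad|H_pf|\le C\langle p\rangle^N(|f|+|Df|).$$

*Proof.* (i) Fix $(p,t)$. Choose a triangulation $\iota\colon|\Delta|\to Q$ for which the sets $\{\psi_i\le t-1\}$ correspond to subcomplexes $\Delta_i$. By definable triviality [vdD98], we may assume that $\iota$ is definable in $(p,t)$ and that only finitely many $(\Delta,\Delta_i)$ occur.

By hypothesis, the complex of simplicial cochains $\bigoplus C^\bullet(\Delta,\Delta_i)$ is acyclic. Dupont's contraction of simplicial forms onto cochains [Du78, Ch. 2] is compatible with faces and bounded in the sup norm. So the complex of simplicial forms $\bigoplus\Omega^\bullet(\Delta,\Delta_i)$ has a bounded contraction $k_\Delta$.

Choose $\varepsilon$ such that the $\psi_i$ vary by less than $1/2$ over a distance $2\varepsilon$. Mollifying $\iota$, we get a map $\alpha\colon|\Delta|\to Q$ which is smooth on simplices and $\varepsilon$-close to $\iota$. Let $b_v$ be the barycentric coordinates of $\iota^{-1}$. Mollifying and normalizing the functions $(b_v-\varepsilon')_+$, for small $\varepsilon'$, we get a smooth partition of unity subordinate to the open stars. It defines a map $\beta\colon Q\to|\Delta|$ with $\iota\beta$ $\varepsilon$-close to the identity. The first derivatives of $\alpha$ and $\beta$ are bounded in terms of the moduli of continuity of $\iota^{\pm1}$, hence by a definable function of $(p,t)$.

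Let $f$ be a cocycle supported in $\{\psi\ge t-1/2\}$. Let $k'$ be the homotopy operator given by the segments from $\alpha\beta(x)$ to $x$. Then $\beta^*k_\Delta\alpha^*f+k'f$ is a primitive of $f$ supported in $\{\psi\ge t-1\}$. Its unweighted sup norm is at most $c(p,t)$ times that of $f$, for some definable function $c$.

(ii) The function $c$ need not be locally bounded. Set
$$c^*(p,t)=\inf\{c(p',t');\ \sup|(\psi_{p'}-t')-(\psi_p-t)|<1/2\}.$$
This function is definable and locally bounded on the closed set $P\times\mathbb R$, so it has polynomial growth. Using a suitable $(p',t')$ in (i), we get a linear operator $k_t$, with polynomially bounded norm, which sends a cocycle supported in $\{\psi\ge t\}$ to a primitive supported in $\{\psi\ge t-2\}$.

(iii) For $t\in\mathbb Z$, let $\theta_t$ multiply $f_i$ by a smooth function equal to $1$ on $\{\psi_i\le t\}$ and to $0$ on $\{\psi_i\ge t+1\}$. Let $f$ be a cocycle with $|f|\le1$. Up to polynomial factors, $D\theta_tf$ is bounded by $e^t$. It is supported in $\{\psi\ge t\}$. Set $f^t=\theta_tf-k_tD\theta_tf$.

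This is a cocycle, equal to $0$ for $t\ll0$ and to $f$ for $t\gg0$. The range of $t$ in between is polynomially bounded. The difference $f^{t+1}-f^t$ is supported in $\{\psi\ge t-2\}$ and is bounded by $e^t$ up to polynomial factors. Therefore
$$kf=\sum_tk_{t-2}(f^{t+1}-f^t)$$
satisfies $Dkf=f$ and $|kf|\le C\langle p\rangle^N$. Set $H_p=k(1-kD)$. ∎

## 3.2 A vanishing theorem

Let $\lambda$ be a large parameter and let $\varphi$ be a complex of $\lambda^2$-Lipschitz weights on $\mathbb C^n$. We consider compactly supported cochains with $f_i\in\mathscr C^{\infty,\bullet}(X)$ and $D=\bar\partial+d_{\mathscr M}+\mathbf c$. We set
$$\|f\|_j=\sup_{i,\ x,\ |\alpha|\le j}\lambda^{-2|\alpha|}e^{-\varphi_i}|\partial^\alpha f_i|.$$

Let $T$ be the convolution with the Bochner–Martinelli kernel, cut off at distance $\lambda^{-2}$. Then $[\bar\partial,T]=1-S$, where $S$ is the convolution with a smooth kernel at the same scale. We have
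$$\|Tf\|_j\le C\|f\|_j,\qquad\|Sf\|_j\le C_j\|f\|_0.$$

**Lemma 3.2.1.** There are an integer $j_0$, at least the order of $D$, and operators $\mathbf S,\mathbf T$, all independent of the weights, such that $[D,\mathbf T]=1-\mathbf S$. These operators enlarge supports by $O(\lambda^{-2})$. For $f$ supported in a given compact set,
$$\|\mathbf Sf\|_j\le C_j\lambda^{2j_0}\|f\|_{j_0},\qquad\|\mathbf Tf\|_j\le C_j\lambda^{2j_0}\|f\|_{j+j_0}.$$

*Proof.* Set $S'=1-[D,T]=S-[d_{\mathscr M},T]$. The bracket $[d_{\mathscr M},T]$ raises the degree in the resolution. So each nonzero term in the expansion of $\mathbf S=S'^{\,\nu+1}$ contains a factor $S$. Take $\mathbf T=T(1+S'+\dots+S'^{\,\nu})$. ∎

**Theorem 3.2.2.** Assume that $\mathscr M$ has multiplicity at most $m$, and let $0<\kappa<1/(m-1)$. Let $\varphi(\cdot\,;\lambda)$, for $\lambda\ge\lambda_0$, be complexes of weights, definable and continuous in $(x,\lambda)$. Assume that

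(a) the weights are $\lambda^{1+\kappa}$-Lipschitz,

(b) the matrix $\mathbf c$ is acyclic, and the weights coincide with one another outside a fixed compact subset of $X$,

(c) each nonzero covector of $\mathrm{SS}(|\varphi|)$ at $(x,t)$ is a positive multiple of some $dt-\zeta$ with $e(x,\zeta)\ge\lambda$.

Let $K\subset X$ be a large enough compact set. Then there is $N$ such that, for large $\lambda$, every cocycle $f$ supported in $K$ has a smooth primitive $v$ supported in $K$ with $\|v\|_{j_0}\le\lambda^N\|f\|_{3j_0}$.

Note that $|\zeta|\le\lambda^{1+\kappa}$ in (c), by (a).

*Proof.* **(i) Reduction to families.** Let $I$ be a set with a function $\lambda\colon I\to[\lambda_0,\infty[$. Consider families of cochains indexed by $I$ and supported in a common compact subset of $X$. Such a family is *moderate of order $N$* if $\|f\|_j=O(\lambda^N)$ for every $j$. It is *negligible* if it has every order.

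Modulo negligible families, we may discard the indices where $\lambda$ is below any given bound. A series whose orders tend to $-\infty$ then has a well-defined sum: keep its $k$-th term only where $\lambda\ge\lambda_k$, with $\lambda_k$ increasing fast enough.

Let $\mathscr H_I$ be the complex of moderate families modulo negligible ones. We claim that it suffices to prove that $\mathscr H_I$ is acyclic for every $I$.

Let $\mathbf k$ be a contraction of $\mathbf c$. Let $\chi$ be a cut-off function supported in $K$ and equal to $1$ near the compact set in (b). The chain map
$$\mathbf P=1-[D,(1-\chi)\mathbf k]\tag{3.2.1}$$
produces cochains supported in $K$. By (b), it is polynomially bounded with a loss of $j_0$ derivatives.

Suppose that $\mathscr H_I$ is acyclic. Take a sequence of cocycles $f$ supported in $K$, with $\lambda\to\infty$ and $\|f\|_{3j_0}\le1$. Then $\mathbf Sf$ is moderate, so $\mathbf Sf=Dv+f'$ with $v$ moderate and $f'$ negligible. Hence
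$$f=D\bigl((1-\chi)\mathbf kf+\mathbf P\mathbf Tf+\mathbf Pv\bigr)+\mathbf Pf'.$$
Since the sequence is arbitrary, there is $N$ with the following property. For large $\lambda$, each such $f$ is $Dv_1+f_1$, with supports in $K$, $\|v_1\|_{j_0}\le\lambda^N$ and $\|f_1\|_{3j_0}\le1/2$. We iterate, for fixed $\lambda$, until the remainder $f_k$ satisfies $\|\mathbf kf_k\|_{j_0}\le1$. As $f_k=D\mathbf kf_k$, the claim follows.

**(ii) Localization.** Choose $\kappa<b<1$ and set $\ell=\lambda^{-b}$. Suppose that each index also carries a point $y$, lying in a fixed compact subset of $X$. Let $E$ be the space of moderate families of functions $(f_i)$ supported in $B(y,R\ell)$ for some constant $R$, modulo the negligible ones. We claim that it suffices to prove that $E^\bullet$ is acyclic for every such index set.

Let $C_q$ be the complex of families $f_{y_0\dots y_q}$, indexed by $I$ and by points $y_k\in\ell\mathbb Z^{2n}$, and supported in $\bigcap_kB(y_k,R\ell)$ for some $R$. The Čech boundary gives a complex $\cdots\to C_1\to C_0\to\mathscr H_I\to0$. A partition of unity at scale $\ell$ shows that it is exact. The acyclicity of $E^\bullet$, applied to the set of tuples of diameter $\le2R\ell$, shows that each $C_q$ is acyclic. Since these complexes lie in a fixed range of degrees, $\mathscr H_I$ is acyclic.

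**(iii) The frequency variable.** Consider families of smooth functions $f(z,\zeta)$, with $\zeta\in\mathbb C^n$, supported in $z\in B(y,R\ell)$ for some $R$. We require, for some $N$ and $M$,
$$\|\partial^\beta_{\zeta,\bar\zeta}f(\cdot,\zeta)\|_j\le C_{j,\beta}\,\lambda^N\ell^{|\beta|}\langle\ell\zeta\rangle^M\quad\text{for all }j,\beta.$$
Let $\mathscr K$ be their quotient by those which satisfy this for some $M$ and all $N$. For a holomorphic symbol $q$, set
$$\mathrm{Op}(q)f=q\#f=\sum_\alpha\frac{(-1)^{|\alpha|}}{\alpha!}\,\partial_z^\alpha q\ \partial_\zeta^\alpha f.\tag{3.2.2}$$
The orders of the terms tend to $-\infty$. Leibniz's rule gives $\mathrm{Op}(q)\mathrm{Op}(q')=\mathrm{Op}(q\#q')$. We make $\mathscr K$ a $\mathscr D(X)$-module by letting $\sum\partial^\beta\circ a_\beta(z)$ act as $\mathrm{Op}(\sum a_\beta\zeta^\beta)$.

The operators $\partial_{z_j}-\zeta_j$, $\partial_{\bar z_j}$ and $\partial_{\bar\zeta_j}$ commute with one another and with this action. Let $\mathrm{Kos}(\mathscr K)$ be their Koszul complex, with $\mathbf c$ added to the differential. This differential is $D_\zeta+\bar\partial_\zeta$, where
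$$D_\zeta=d_z-\textstyle\sum_j\zeta_jdz_j\wedge{}+\mathbf c.$$

The inclusion of the polynomials $E[\zeta]$ in the $\bar\partial_\zeta$-complex of $\mathscr K$ is a quasi-isomorphism. Indeed, in one variable $w=\ell\zeta$, consider the functions all of whose derivatives are $O(\langle w\rangle^M)$. The kernel
$$\frac1{\pi(w-w')}\Bigl(\frac{1+w\bar w'}{1+|w'|^2}\Bigr)^{M+2}$$
defines a right inverse of $\bar\partial$. By interior elliptic estimates, it is continuous with values in the same space for the exponent $M+2$. The holomorphic functions in that space are polynomials. Applying this to each variable proves the assertion.

Moreover, the map $E[\zeta]\to E$ given by $\zeta^\beta f\mapsto\partial_z^\beta f$ is $\mathscr D(X)$-linear. It makes the Koszul complex of the $\partial_{z_j}-\zeta_j$ on $E[\zeta]$ a resolution of $E$. So we are reduced to proving that
$$\mathrm{Hom}_{\mathscr D}(\mathscr L_\bullet,\mathrm{Kos}(\mathscr K))\text{ is acyclic.}\tag{3.2.3}$$

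**(iv) A homotopy at a fixed frequency.** Set
$$\Sigma(y)=\{\zeta;\ e(y,\zeta)>\lambda/2,\ |\zeta|<2\lambda^{1+\kappa}\},\qquad A=\lambda^{(1-b)/2}.$$
Fix $R$ and let $\eta\notin\Sigma(y)$. We construct a linear operator $h_\eta$ on forms supported in $B(y,R\ell)$, enlarging supports by $O(\ell)$, such that $[D_\eta,h_\eta]=1-r_\eta$ and
$$\|h_\eta f\|_j+e^A\|r_\eta f\|_j\le C_j(\lambda\langle\eta\rangle)^N\|f\|_{j+1}.\tag{3.2.4}$$

Let $Q$ be the cube with center $y$ and half-side $(R+2)\ell$. Let $\chi\ge0$ be a fixed semialgebraic $C^1$ function of $(z-y)/\ell$, equal to $1$ on $B(y,R\ell)$ and supported in $B(y,(R+1)\ell)$. Set $\psi_i=\varphi_i-\mathrm{Re}(\eta\cdot z)$.

For fixed $t$ and $\vartheta\in[-1,2]$, consider the graph of the function $t+\mathrm{Re}(\eta\cdot z)-\vartheta A\chi$. Its slope is $\eta+O(A/\ell)=\eta+o(\lambda)$. Also $\ell\lambda^{1+\kappa}=o(\lambda)$. By (c) and (1.1.1), these graphs are non-characteristic for $|\varphi|$ over $Q$ when $\lambda$ is large. They do not move near $\partial Q$. By [KS90, Prop. 5.4.4 and 5.4.13], the cohomology of $|\varphi|$ on them is locally constant in $\vartheta$. Therefore
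$$R\Gamma\bigl(Q;\textstyle\bigoplus\mathbb C_{\{\psi_i>t\}}\bigr)\xrightarrow{\sim}R\Gamma\bigl(Q;\bigoplus\mathbb C_{\{\psi_i+A\chi>t\}}\bigr).$$

After rescaling $Q$, Proposition 3.1.1 thus applies to the mapping cone of $\psi\to\psi+A\chi$, with parameter $p=(\lambda,y,\eta)$. It gives a contraction $H$. Off the support of $\chi$, this is the cone of an identity, and its standard contraction $\mathbf k$ is bounded. Let $\chi'$ be a smooth cut-off supported in the interior of $Q$ and equal to $1$ near the support of $\chi$. Define $\mathbf P$ from $\chi'$ as in (3.2.1). Replacing $H$ by $\mathbf PH+(1-\chi')\mathbf k$, we may assume that $H$ preserves compact supports in the interior of $Q$.

Write the differential of the cone as $(f,g)\mapsto(-Df,f+Dg)$, and write $H=(H_{kl})$. The first diagonal entry of the relation $[D,H]=1$ reads
$$[D,-H_{11}]=1-H_{12}.$$
The operator $H_{12}$ is polynomially bounded from the weights $\psi+A\chi$ to the weights $\psi$. So it gains a factor $e^{-A}$ on forms supported in $B(y,R\ell)$.

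Conjugation by $e^{\eta\cdot z}$ turns $D$ into $D_\eta$ and $\psi$ into $\varphi$. Let $h'$ be the conjugate of $-H_{11}$. Since $[D_\eta,T]=1-S$, the operator $h_\eta=T+Sh'$ satisfies (3.2.4).

**(v) Frequencies far from the microsupport.** Let $\mathscr K'\subset\mathscr K$ be the submodule of families supported in
$$\Sigma'(y)=\{\zeta;\ e(y,\zeta)\ge\lambda/4,\ |\zeta|\le4\lambda^{1+\kappa}\}.$$
Choose a partition of unity $\chi_\eta(\zeta)=\chi_0(\ell(\zeta-\eta))$, for $\eta\in\ell^{-1}\mathbb Z^{2n}$, with $\chi_0$ compactly supported. Set
$$h=\sum_{\eta\notin\Sigma(y)}\chi_\eta(\zeta)\ e^{(\zeta-\eta)\cdot(z-y)}\circ h_\eta\circ e^{-(\zeta-\eta)\cdot(z-y)}.$$
The exponents are bounded on the supports, and each $\zeta$-derivative gives a factor $O(\ell)$. By (3.2.4), $h$ preserves moderate and negligible families. It does not enlarge supports in $\zeta$. Modulo negligible families,
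$$[D_\zeta,h]=\sum_{\eta\notin\Sigma(y)}\chi_\eta.$$
Since $1/\ell=o(\lambda)$, this sum equals $1$ outside $\Sigma'(y)$. So $D_\zeta$ is exact on $\mathscr K/\mathscr K'$, and $\mathrm{Kos}(\mathscr K/\mathscr K')$ is acyclic.

To obtain (3.2.3), it remains to show that $\mathrm{Hom}_{\mathscr D}(\mathscr L_\bullet,\mathscr K')$ is acyclic.

**(vi) Frequencies far from $V$.** Cover the relevant compact part of $P^*X$ by finitely many small charts as in Definition 1.2.1. List all the resulting functions as $f_1,\dots,f_J$, and regard them as symbols of degree $0$.

To each $\eta$ such that $\mathrm{supp}\,\chi_\eta$ meets $\Sigma'(y)$, assign an index $j$ such that $(y,\eta)$ is well inside the chart of $f_j$, and $f_j$ has no zero within distance $c\,\delta(y,\eta)$ of it. Let $\Sigma_j$ be the union of the sets $\mathrm{supp}\,\chi_\eta$ assigned to $j$. By the partition of unity, $\mathscr K'$ has a finite Čech resolution by the submodules of families supported in the intersections of the $\Sigma_j$. So it suffices to treat one such module $\mathscr N$. It is supported in some $\Sigma_j$, and we write $f=f_j$.

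On $B(y,R\ell)\times\Sigma_j$ we have $\ell+1/(\ell|\zeta|)=o(\lambda/|\zeta|)$. So the distance to the zeros of $f$ is at least $c\lambda/|\zeta|$ there. Lemma 1.2.3 gives
$$|f|\ge c(\lambda/|\zeta|)^m,\qquad|\partial_z^\alpha\partial_\zeta^\beta f|\le C_{\alpha,\beta}\,\lambda^{\kappa|\alpha|-|\beta|}|f|.\tag{3.2.5}$$

Over the chart, $\mathscr L_\bullet$ is homotopy equivalent to a filtered free resolution whose graded complex resolves $\mathrm{gr}\,\mathscr M$. We replace it by this resolution. Multiplication by $f$ on the graded complex is null-homotopic, by some homogeneous holomorphic matrix $h_0$.

As $|\zeta|\ge\lambda/4$ on $\Sigma'$, formula (3.2.2) defines an action on $\mathscr N$ of all formal classical symbols on the chart. We get
$$[d_{\mathscr M},\mathrm{Op}(h_0)]=\mathrm{Op}(f\cdot\mathrm{id}+r)=f\,(1+B),$$
where $r$ has order $\le-1$ with respect to the shifts of the filtration, and
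$$B=\sum_{\alpha\ne0}\frac{(-1)^{|\alpha|}}{\alpha!}\,\frac{\partial_z^\alpha f}{f}\,\partial_\zeta^\alpha+f^{-1}\mathrm{Op}(r).$$

On $\Sigma'$ we may take $M=0$. We measure the order of a vector after multiplying its components by the powers of $|\zeta|$ given by the shifts. By (3.2.5), the term of index $\alpha$ in $B$ gains $\lambda^{(\kappa-b)|\alpha|}$. The last term gains
$$\sup|\zeta|^{-1}(|\zeta|/\lambda)^m=O(\lambda^{\kappa(m-1)-1}).$$
Both exponents are negative, so the Neumann series inverts $1+B$. The complex $\mathrm{Hom}_{\mathscr D}(\mathscr L_\bullet,\mathscr N)$ has an invertible null-homotopic endomorphism. Hence it is acyclic. ∎

# 4. Gevrey solutions

## 4.1 A comparison theorem

**Theorem 4.1.1.** Assume (H), and assume that $\mathscr M$ has multiplicity at most $m$. Let $F$ admit a deformation which is non-characteristic of order $a$. Then, for $s>am$,
$$\mathrm{RHom}(F,\mathrm{Sol}^s\mathscr M)\xrightarrow{\sim}\mathrm{RHom}(F,\mathrm{Sol}\,\mathscr M).$$

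*Proof.* (i) Let $G=(g_i)$ represent the deformation $\mathbb F$. For $0<2b<u_0$ set $G_b=((g_i-b)_+)$. We shall prove that
$$\mathscr G^\bullet[G]\to\mathscr G^\bullet[G_b]\text{ is a quasi-isomorphism.}\tag{4.1.1}$$
This suffices. Indeed, as $b\to0$, the complexes $\mathscr G^\bullet[G_b]$ form a projective system with limit $\mathscr C^{\infty,\bullet}[G]$. It satisfies the Mittag-Leffler condition termwise, and by (4.1.1) its cohomology is constant. We conclude by [KS90, Prop. 1.12.4] and Proposition 2.2.4.

(ii) Set $r_k=2^{-k}$. For $g\in\mathcal L$, let $\mathscr T(g)$ be the space of sequences $(f_k)_{k\ge0}$ of smooth functions, supported in a common compact subset of $X$, such that for each $\alpha$ there are $C,c>0$ with
$$|\partial^\alpha f_k|\le\exp\bigl(C\max(g,r_k)^{-\sigma}-c\,r_k^{-\sigma}\bigr).$$
There is an exact sequence, functorial in $g$,
$$0\to\mathscr T(g)\xrightarrow{(v_k)\mapsto(v_k-v_{k-1})}\mathscr T(g)\xrightarrow{\ \Sigma\ }\mathscr G(g)\to0.$$
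For surjectivity, cut a function into pieces supported in $\{r_k/2\le g\le2r_k\}$, the piece $k=0$ being supported in $\{g\ge1/2\}$. For exactness in the middle, assume that $\sum f_k=0$ on $\{g>0\}$ and set $v_k=\sum_{j\le k}f_j$. We estimate $v_k$ by this formula where $g\le r_k$, and by the formula $v_k=-\sum_{j>k}f_j$ where $g>r_k$.

So it suffices to show that the cone of $\mathscr T^\bullet[G]\to\mathscr T^\bullet[G_b]$ is acyclic.

(iii) We now choose the weights. Increasing $a$ slightly, we may assume $a>1$. Since $s>am$, we can choose $\gamma$ and $\kappa$ with
$$\frac{(m-1)s}{m}<\gamma<s-a,\qquad\frac s\gamma-1<\kappa<\frac1{m-1}.$$
For small $r>0$ set $\lambda=r^{-\gamma}$ and
$$\mu_r(u)=r+\int_{-\infty}^u\max\bigl(0,\min(1,\ u'/r-1,\ 1-u'/b)\bigr)\,du'.$$
This function is $C^1$ and is constant for $u\le r$ and for $u\ge b$. On bounded sets it is comparable to $\max(u,r)$, uniformly in $r$. Given $C>0$, set
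$$\beta(u)=C_1\lambda(u+r)^{1-a},\qquad\Phi_0(u)=C\mu_r(u)^{-\sigma}+\beta(u),\qquad\Phi_1(u)=C\mu_r(u-b)^{-\sigma}+\beta(u).$$
Let $\varphi$ be the mapping cone of $(\Phi_0(g_i))\to(\Phi_1(g_i))$, both sides carrying the transposed matrix of $G$.

Let us check the hypotheses of Theorem 3.2.2. Condition (b) is clear. Condition (a) holds for small $r$, since the Lipschitz constants are $O(r^{-s})$.

For (c), note that $\Phi_0=\Phi_1$ outside $]r,2b[$. So $|\varphi|$ is supported in $\Phi_0(2b)\le t\le\Phi_0(r)$. Near this set, let $\Phi$ be $\Phi_0$ or $\Phi_1$ and use the $C^1$ coordinate $u=\Phi^{-1}(t)$. The corresponding half of $|\varphi|$ becomes $\bigoplus\mathbb C_{\{u>g_i\}}$. It differs by a constant complex and a shift from $\bigoplus\mathbb C_{\{u\le g_i\}}\simeq\mathrm D'\mathbb F$. Hence its nonzero covectors are positive multiples of $dt-\zeta$, where
$$\zeta=|\Phi'(u)|\,\xi/\tau,\qquad(x,u;\xi,\tau)\in\mathrm{SS}(\mathbb F),\qquad r\le u\le2b.$$
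We get $e(x,\zeta)\ge L^{-1}|\beta'(u)|\,cu^a$, which is at least $\lambda$ for large $C_1$.

Finally, $\gamma<s-a$ implies
$$\sup_{u\ge0}\beta(u)=o(r^{-\sigma}).\tag{4.1.2}$$

(iv) Let $(f_k)$ be a cocycle of the cone in (ii). Choose $C,c$ such that $\|f_k\|_{3j_0}\le\exp(-cr_k^{-\sigma})$ for large $k$, with the weights of (iii) and $r=r_k$. For large $k$, Theorem 3.2.2 gives primitives $v_k$ with $\|v_k\|_{j_0}\le\lambda^N\exp(-cr_k^{-\sigma})$.

By (4.1.2), we can drop $\beta$ from the weights and drop the factor $\lambda^N$, at the cost of halving $c$. Then $\mathbf Sv_k+\mathbf Tf_k$ is a primitive of $f_k$. By Lemma 3.2.1, all its derivatives satisfy the bounds defining $\mathscr T$. The finitely many remaining $f_k$ have the primitives $\mathbf kf_k$. ∎

## 4.2 Bounds for the microsupport

From now on $X$ is any complex manifold. We assume that $\mathscr M$ has multiplicity at most $m$ and that $s>m$.

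We allow real parameters. Let $M$ be a real analytic manifold, let $q\colon X\times M\to X$ be the projection, and set $\widetilde V=V\times T^*_MM$.

**Theorem 4.2.1.** For $F\in\mathrm D^{\rm b}_{\mathbb R\text{-c}}(\mathbb C_{X\times M})$, the complex $\mathscr S=\rho_{\rm sa}^{-1}R\mathscr Hom(F,q^!\mathrm{Sol}^s\mathscr M)$ is bounded, and
$$\mathrm{SS}(\mathscr S)\subset\widetilde V\mathbin{\widehat+}\mathrm{SS}(F)^a.$$

*Proof.* The question is local, so we assume (H) and take $M$ open in a vector space. For $K$ compact,
$$H^j(K;\mathscr S)\simeq\varinjlim_{W\supset K}\mathrm{Ext}^j(Rq_!F_W,\mathrm{Sol}^s\mathscr M),\tag{4.2.1}$$
where $W$ runs over the relatively compact subanalytic open neighborhoods of $K$. Lemma 2.2.3 then shows that $\mathscr S$ is bounded.

(i) Let $(x_0,\theta)\notin\widetilde V\mathbin{\widehat+}\mathrm{SS}(F)^a$. If $\theta=0$, then $\mathscr S$ vanishes near $x_0$. So assume $|\theta|=1$. There are $0<\varepsilon<1$ and an open ball $\Omega\ni x_0$, of diameter less than $\varepsilon/2$, with the following property.

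$(*)$ There is no pair $(z,\zeta)\in\widetilde V$, $(y,\eta)\in\mathrm{SS}(F)$ over $\Omega$ with $|\zeta-\eta-\theta|<\varepsilon$ and $|z-y||\eta|<\varepsilon$.

Let $\Gamma$ be the cone generated by $\bar B(\theta,\varepsilon/2)$, and let $\gamma=\Gamma^{\circ a}$. Consider the sets
$$Z=(x+\mathrm{Int}\,\gamma)\cap\{\langle\theta,\cdot\rangle\ge c\}$$
which are relatively compact in $\Omega$. By [KS90, Prop. 5.1.1 (3)] and (4.2.1), it suffices to prove that $\mathrm{RHom}(Rq_!F_Z,\mathrm{Sol}^s\mathscr M)\simeq0$ for all such $Z$.

The covectors of $\mathrm{SS}(\mathbb C_Z)$ lie in $\Gamma$. So $\mathrm{SS}(F_Z)$ lies in the closure of $\mathrm{SS}(F)+\Gamma$. Suppose that a covector $\eta+\mu\theta'$, with $\mu\ge0$ and $|\theta'-\theta|\le\varepsilon/2$, violates $(*)$ together with $\zeta$. Then so do $\eta/(1+\mu)$ and $\zeta/(1+\mu)$. Hence $F_Z$ also satisfies $(*)$. We replace $F$ by $F_Z$.

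(ii) By [KS90, Th. 11.3.3 and Cor. 6.4.5], the microsupport of $R\mathscr Hom(F,q^!\mathrm{Sol}\,\mathscr M)$ contains $\theta$ at no point. This complex has compact support, so its global sections vanish by the microlocal Morse lemma. By Theorem 4.1.1, it now suffices to give a deformation of $Rq_!F$ which is non-characteristic of order $1$.

(iii) Set $k=3/\varepsilon$ and $h(x)=e^{k\langle\theta,x\rangle}$. Let $\mathbb F$ be the inverse image of $\Theta_1F$ by the map $(x,u)\mapsto(x,uh(x))$. Write $\varrho=uh(x)$. By (1.3.1), for small $u>0$ the nonzero covectors of $\mathrm{SS}(\mathbb F)$ are positive multiples of
$$(\xi,\tau)=(\eta+k\varrho\,\theta,\ h(x)),\qquad(y,\eta)\in\mathrm{SS}(F),\quad|\eta|=1,\quad|x-y|=\varrho.$$
So $\mathbb F$ is a deformation of $F$ on $X\times M$.

Suppose that some $(z,\zeta)\in\widetilde V$ satisfies $|z-x|\le\varrho$ and $|\zeta-\xi|\le\varrho$. Dividing $\zeta$ and $\eta$ by $k\varrho$, we contradict $(*)$. Thus $(x,\xi)$ is at distance $\ge cu$ from $\widetilde V$.

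The microsupport of the direct image of $\mathbb F$ on $X\times\mathbb R$ comes from those covectors whose component along $M$ vanishes. This direct image is the required deformation. ∎

For a subanalytic sheaf $\mathscr P$, let $\mu hom(F,\mathscr P)$ denote the image by $\rho_{\rm sa}^{-1}$ of the subanalytic microlocalization of [Pr13]. In a chart it is described as follows. Let $\widetilde F$ be the inverse image of $F$ by $(x,v,t)\mapsto x-tv$, restricted to $t>0$ and extended by zero, and let $q(x,v,t)=x$. Then $\mu hom(F,\mathscr P)$ is the Fourier–Sato transform of the conic complex
$$\rho_{\rm sa}^{-1}R\mathscr Hom(\widetilde F,q^!\mathscr P)|_{t=0}[-1].$$
We identify $T^*T^*X$ with $TT^*X$ as in [KS90].

**Theorem 4.2.2.** For $F\in\mathrm D^{\rm b}_{\mathbb R\text{-c}}(\mathbb C_X)$ we have, over $\dot T^*X$,
$$\mathrm{SS}\bigl(\mu hom(F,\mathrm{Sol}^s\mathscr M)\bigr)\subset C(V,\mathrm{SS}(F)).$$

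*Proof.* Let the vector $(v,\omega)$ at $(x,\xi)$, with $\xi\ne0$, belong to the left-hand side. By [KS90, Th. 5.5.5], the covector $(x,v;\omega,\xi)$ belongs to the microsupport of the conic complex above.

Forget the component along $dt$. By [KS90, Th. 6.3.1], $\mathrm{SS}(\widetilde F)$ then lies in the closure of
$$\{(x,v,t;\eta,-t\eta);\ t>0,\ (x-tv,\eta)\in\mathrm{SS}(F)\}.$$
Apply Theorem 4.2.1, then the bound for restrictions [KS90, Cor. 6.4.4], and extract a diagonal sequence. We obtain $(x_k,v_k,t_k)\to(x,v,0)$ with $t_k>0$, and points $(z_k,\zeta_k)\in V$ and $(x_k-t_kv_k,\eta_k)\in\mathrm{SS}(F)$, such that
$$\zeta_k-\eta_k\to\omega,\qquad t_k\eta_k\to\xi,\qquad|z_k-x_k||\zeta_k|\to0.$$
Since $\xi\ne0$, we have $z_k-x_k=o(t_k)$. Therefore
$$t_k^{-1}\bigl((z_k,t_k\zeta_k)-(x_k-t_kv_k,t_k\eta_k)\bigr)\to(v,\omega).\qquad∎$$

**Corollary 4.2.3.** Let $U$ be a subanalytic Lipschitz open set and let $x_0\in\partial U$. Let $\psi$ be a real $C^1$ function with $\psi(x_0)=0$ and $d\psi(x_0)\notin V\mathbin{\widehat+}\mathrm{SS}(\mathbb C_U)^a$. If a holomorphic solution of $\mathscr M$ on $U$ has growth of type $\{s\}$ at the points of $\partial U\cap\{\psi<0\}$, then it has such growth at $x_0$.

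*Proof.* Let $\mathscr Q$ be the cone of the morphism
$$\rho_{\rm sa}^{-1}R\mathscr Hom(\mathbb C_U,\mathrm{Sol}^s\mathscr M)\to R\mathscr Hom(\mathbb C_U,\mathrm{Sol}\,\mathscr M).$$
We compute stalks with neighborhoods $W$ such that $U\cap W$ is Lipschitz. This shows that $\mathscr Q$ lies in degrees $\ge0$, and that the image of the solution in $H^0(\mathscr Q)$ is supported exactly where the growth condition fails. By Theorem 4.2.1 and its classical counterpart, $d\psi(x_0)\notin\mathrm{SS}(\mathscr Q)$. ∎

**Example 4.2.4.** On $\mathbb C^2$, the operator $\partial_1^m-\partial_2^{m-1}$ has multiplicity $m$. Take $U=\{\mathrm{Re}\,z_2<0\}$ and $\psi=\mathrm{Re}\,z_1$. The set $V\mathbin{\widehat+}\mathrm{SS}(\mathbb C_U)^a$ lies in $\{\zeta_1=0\}$. The solution
$$f=\sum_{k\ge0}\exp(k^{m-1}z_1+k^mz_2)$$
is smooth up to the boundary where $\psi<0$. But $f(\varepsilon,-d)\ge\exp(c_\varepsilon d^{1-m})$ for $\varepsilon>0$ and small $d>0$. So Theorem 4.2.1 fails for every $s<m$.

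## 4.3 Holonomic modules

**Corollary 4.3.1.** Let $\mathscr M$ be holonomic, of multiplicity at most $m$. For $s>m$,
$$\mathrm{Sol}^s(\mathscr M)\xrightarrow{\sim}R\rho_{{\rm sa}*}\mathrm{Sol}(\mathscr M).$$
For every holonomic module, the same isomorphism holds for the solutions in the sheaf $\mathscr O^{\rm gev}_{X_{\rm sa}}$ of [GS16].

*Proof.* (i) We may assume (H). By Theorem 4.1.1, it suffices to show that $\Theta_1F$ is non-characteristic of order $1$ for every $F$ with compact support.

Otherwise, (1.3.1) and the curve selection lemma give analytic curves $(y,\eta)$ in $\mathrm{SS}(F)$ and $(z,\zeta)$ in $V$, and an analytic function $u>0$ tending to $0$, with
$$|\eta|=1,\qquad z-y=-u\eta+o(u),\qquad\zeta-\eta=o(u).$$
Both $V$ and $\mathrm{SS}(F)$ are isotropic, so $\langle\zeta,z'\rangle=\langle\eta,y'\rangle=0$. Hence
$$0=\langle\zeta-\eta,y'\rangle+\langle\zeta,(z-y)'\rangle=-u'+o(u'),$$
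which is absurd.

(ii) For $\mathscr O^{\rm gev}_{X_{\rm sa}}$ it suffices, by Lemma 2.2.3, to compare sections on a box $U$. In $\mathscr C^{\infty,\rm gev}(U)$ the index $s$ may depend on the derivative. Cut off the Bochner–Martinelli kernel at a small multiple of a regularized distance to $\partial U$. The resulting homotopy preserves both $\mathscr C^{\infty,\rm gev}(U)$ and $\bigcup_s\mathscr C^{\infty,\mathrm{gev}\{s\}}(U)$. Its remainder has a smooth kernel, whose derivatives are bounded by powers of $1/d_U$, so it maps the first space to the second. The two Dolbeault complexes are therefore quasi-isomorphic, and we pass to the limit over $s$ in (i). ∎

The module $\mathscr D_{\mathbb C}\exp(z^{1-m})$, which has multiplicity $m$, shows that the threshold is optimal here as well.

**Remark 4.3.2.** The limiting index $s=m$ is not covered. Our proof uses a gain of a positive power of $\lambda$ in step (vi) of Theorem 3.2.2, and this gain disappears at $s=m$. We also do not know whether the threshold $2$ can be lowered for modules with simple characteristics.
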